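\documentclass[aps,prb,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Det}{\mathcal{D}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rt}{\rho_{\rm typ}}

\begin{document}

\title{A Conserving Calculation of Two-Particle Quantities in the Typical Medium Dynamical Cluster Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Typical Medium Dynamical Cluster Approximation (TMDCA) describes Anderson localization through the typical density of states. Its existing extension to two-particle quantities switches from a lattice propagator to a cluster propagator at the mobility edge. The conductivity then jumps and, as we show, particle number is not conserved. Here, we replace the switch by a mixture of the two propagators, whose weight is fixed uniquely and in closed form by the typical hybridization. For every cluster, and with vertex corrections included, we prove the Ward identity, a diffusion pole obeying the Einstein relation, and strict positivity of the conductivity in the metal. At a regular mobility edge the conductivity vanishes continuously, in proportion to the typical density of states up to logarithms. For a single site we obtain the critical amplitude and a diverging localization length explicitly. At fixed broadening, large clusters converge to the exact Kubo-Greenwood conductivity.
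\end{abstract}

\maketitle

\section{Introduction}

Effective medium theories such as the Coherent Potential Approximation (CPA)~\cite{soven} and the Dynamical Cluster Approximation (DCA)~\cite{jarrell,maier} replace a disordered lattice by a site or a cluster in a self-consistent bath. They miss localization, but they have a consistent two-particle theory, in which a Ward identity ties the vertex to the self energy~\cite{velicky,turek}. The typical medium theory (TMT)~\cite{tmt} and its cluster extension, the TMDCA~\cite{ekuma,review}, build the bath from the typical density of states $\rt$ and do capture a transition. However, the bath and the averaged cluster propagator then no longer belong to the same lattice, and the usual proof of the Ward identity is lost.

Transport in a typical medium has been treated in two ways. Dobrosavljevi\'c, Pastor and Nikoli\'c~\cite{tmt} used a two-site estimate due to Girvin and Jonson~\cite{girvin}, with a prefactor taken from the CPA, and found $\sigma\sim\rt$ in the single-site theory. Zhang \emph{et al.}~\cite{zhang} gave a Bethe-Salpeter formalism for any cluster, which is also the one reviewed in Ref.~\onlinecite{review}. It uses the lattice Green function for extended states and the cluster Green function for localized ones. As its authors note, the conductivity changes abruptly at the mobility edge, and the method needs that edge to be sharp. Continuous transitions are also found in theories formulated directly at the two-particle level~\cite{vw,janis}, which have no typical medium. Even the sign of the conductivity is not automatic in this setting, since vertex corrections added to a mean-field result can make it negative~\cite{pokorny}.

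Here we give a two-particle TMDCA that is conserving, positive and continuous for every cluster size. It needs the same cluster measurements as Ref.~\onlinecite{zhang}. The new ingredient is a mobile fraction $\theta_K$, which that work in effect sets to one in the metal and to zero in the insulator. All of our results are analytic.

In Sec.~\ref{sec:form} we construct $\theta_K$ and derive the Ward identity. Section~\ref{sec:cond} treats the conductivity and the diffusion pole, and Sec.~\ref{sec:res} the critical behavior and the limit of large clusters. We close in Sec.~\ref{sec:disc}.

\section{Formalism}
\label{sec:form}

We consider the Anderson model on the $d$-dimensional hypercubic lattice,
\begin{equation}
H=-t\sum_{\langle ij\rangle}(c_i^\dagger c_j+h.c.)+\sum_iV_in_i ,
\end{equation}
with independent $V_i$ uniform on $[-W,W]$. We omit spin and set the charge, $\hbar$ and the lattice constant to one. The dispersion is $\epsilon_k$ and the velocity is $v_k=2t\sin k_x$. The Brillouin zone is divided into $N_c$ congruent, inversion-symmetric cells centered on the cluster momenta $K$. An overbar denotes a cell average and $\langle\cdots\rangle$ a disorder average.

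The input is the hybridization $\Delta_K=\Delta_{-K}$ at one frequency $z=E+i\eta$, $\eta\ge0$. Until Sec.~\ref{sec:res} we use only that $\gamma_K=-\im\Delta_K>0$. This covers the metal at $\eta=0$ and both phases at $\eta>0$; the insulator is reached as $\eta\to0$. With $h_K=\bar\epsilon_K+\Delta_K$, the cluster Green function and its arithmetic average are
\begin{equation}
\G=\frac1{z-h-V},\qquad g_K=\langle\G_{KK}\rangle=\frac1{z-h_K-\Sigma_K}.
\end{equation}
We write $\Gamma_K=\eta+\gamma_K$, $\zeta_K=z-\Sigma_K$, $S_K=\im\zeta_K$, and
\begin{equation}
a_K=-\im g_K=|g_K|^2(S_K+\gamma_K).
\label{a}
\end{equation}
The average density of states is $\rho=\sum_Ka_K/\pi N_c$.

Let a prime denote a second propagator with the same $V$ but with parameters $z'$, $h'$, either retarded (r-r) or advanced (r-a), and let $\delta X=X-X'$. With $\Pi^c_K=g_Kg'_K$, the full cluster vertex is
\begin{equation}
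F^c_{KK'}=\frac{\langle\G_{KK'}\G'_{K'K}\rangle-\Pi^c_K\delta_{KK'}}{\Pi^c_K\Pi^c_{K'}} .
\end{equation}
Averaging $\delta\G=-\G(\delta z-\delta h)\G'$ and using $\delta g=-\Pi^c(\delta z-\delta h-\delta\Sigma)$ gives
\begin{equation}
F^c(\delta g-\Pi^c\delta\Sigma)=\delta\Sigma .
\label{cward}
\end{equation}
Exchanging $\G$ and $\G'$ gives the same identity for the transpose of $F^c$. For $\G'=\G^\dagger$ it reads
\begin{equation}
\sum_{K'}F^{c,ra}_{KK'}|g_{K'}|^2\Gamma_{K'}=S_K-\eta .
\label{optical}
\end{equation}

Here $F^{c,ra}_{KK'}$ is the variance of $\G_{KK'}$ divided by $|g_Kg_{K'}|^2$. It is strictly positive, because $\partial\G_{KK'}/\partial V_i=\G_{Ki}\G_{iK'}\ne0$ at $V=0$. Hence $S_K>\eta$. Since $\G$ is symmetric in the site basis, $\G_{K'K}=\G_{-K,-K'}$, and by inversion this has the same distribution as $\G_{KK'}$. So at a common $z$ both vertices are symmetric and commute with $K\to-K$, and the Cauchy-Schwarz inequality gives $|F^{c,rr}_{KK'}|\le F^{c,ra}_{KK'}$.

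The two propagators used in Ref.~\onlinecite{zhang} have the form
\begin{equation}
G_l(k)=\frac1{\zeta_K-\epsilon_k},\qquad G_f=\frac1{\zeta_K-\epsilon^f_K}.
\end{equation}
The first is the lattice propagator. The second is flat within the cell and describes an isolated cluster with a real level $\epsilon^f_K$. We allow $\epsilon^f_K=\infty$, meaning $G_f=0$. Neither $g_l=\overline{G_l}$ nor $G_f$ equals $g_K$ in general, although Eq.~(\ref{cward}) is an identity for $g_K$. We therefore require
\begin{equation}
g_K=\theta_K\,g_l+(1-\theta_K)\,G_f,\qquad 0<\theta_K\le1 .
\label{mix}
\end{equation}

\emph{This equation always has a solution, and $\theta_K$ is unique.} To see this, note that the possible values of $G_f$ make up the circle $-\im G=S_K|G|^2$. The values $G_l(k)$ fill an arc of this circle, so $g_l$ lies strictly inside it. By Eq.~(\ref{a}), so does $g_K$. If $g_K\ne g_l$, the ray from $g_l$ through $g_K$ meets the circle at exactly one point, which fixes $G_f$ and $\theta_K$. If $g_K=g_l$, as in the DCA, then $\theta_K=1$.

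From now on $G$ stands for $G_l(k)$ with weight $\theta_K$ and for $G_f$ with weight $1-\theta_K$. We write $[\cdots]_K$ for the average over the cell and over these two branches. Then $[G]_K=g_K$ and $[|G|^2]_K=a_K/S_K$, so that
\begin{equation}
w_K\equiv[|G-g_K|^2]_K=\gamma_K|g_K|^2/S_K .
\label{w}
\end{equation}
Let $w_l=\overline{|G_l-g_l|^2}$ and drop the index $K$. For $\theta<1$, splitting the variance between the branches gives $w=\theta w_l+\theta|g-g_l|^2/(1-\theta)$. With $B=w+w_l+|g-g_l|^2$ we obtain, in all cases,
\begin{equation}
\theta=\frac{2w}{B+\sqrt{B^2-4ww_l}},\qquad \frac wB\le\theta\le\frac w{w_l}.
\label{theta}
\end{equation}

Equation~(\ref{mix}) says that, at the given frequency, the typical hybridization solves the ordinary DCA equations of an effective band with a dispersive and a flat branch. We define the response functions to be those of this band, \emph{holding $\theta_K$ and $\epsilon^f_K$ fixed}. To include momentum transfer we twist the band by $\alpha$ along $x$. Its energy $\epsilon^\alpha$ is $\epsilon_{k+\alpha}$ on the lattice branch and $\epsilon^f_K+\overline{\epsilon_{k+\alpha}}-\bar\epsilon_K$ on the flat one. The velocity $v$ is then $v_k$ and $\bar v_K$, respectively. At nearby $(z,\alpha)$ the DCA equations are
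\begin{equation}
g_K=\Big[\frac1{z-\epsilon^\alpha-\Sigma_K}\Big]_K=\langle\G_{KK}\rangle ,
\label{dca}
\end{equation}
with $h_K=z-\Sigma_K-1/g_K$.

For two solutions $G$ and $G'$ we use the Bethe-Salpeter equation in the form of Ref.~\onlinecite{zhang},
\begin{equation}
F=(1-F^c\Pi^d)^{-1}F^c,\quad \Pi^d_K=[(G-g)(G'-g')]_K .
\label{bs}
\end{equation}
The correlation function of two form factors $f$ and $f'$ is
\begin{align}
\chi(f,f')={}&\frac1{N_c}\sum_K[ff'GG']_K\nonumber\\
&+\frac1{N_c}\sum_{KK'}[fGG']_KF_{KK'}[f'GG']_{K'} .
\label{chi}
\end{align}

These expressions are well defined. At the reference point $\Pi^{d,ra}=w$, and Eqs.~(\ref{optical}) and (\ref{w}) give
\begin{equation}
F^{c,ra}w\,S=S-\eta-\eta F^{c,ra}|g|^2 .
\label{perron}
\end{equation}
For $\eta>0$ the positive matrix $F^{c,ra}w$ therefore has spectral radius less than one. For $\eta=0$ the Perron-Frobenius theorem shows that one is a simple eigenvalue, with the even eigenvector $S$, and that all other eigenvalues are smaller in modulus. Also $|\Pi^{d,rr}_K|<w_K$, because an arc does not lie on a line. Thus $F^{c,rr}\Pi^{d,rr}$ has spectral radius less than one for all $\eta\ge0$. This matrix is the Jacobian of the map $\Sigma\to h\to\Sigma$ defined by Eq.~(\ref{dca}). By the implicit function theorem, Eq.~(\ref{dca}) has a unique local solution, analytic in $(z,\alpha)$.

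We can now derive the Ward identity. On each branch $\delta G=-GG'(\delta z-\delta\epsilon-\delta\Sigma)$, so by Eq.~(\ref{dca})
\[
[GG'(\delta z-\delta\epsilon)]=-(\delta g-\Pi^c\delta\Sigma)+\Pi^d\delta\Sigma .
\]
By Eq.~(\ref{cward}), $F^c$ maps the right side to $-(1-F^c\Pi^d)\delta\Sigma$. Hence
\begin{equation}
F\,[GG'(\delta z-\delta\epsilon)]=-\delta\Sigma ,
\label{Fward}
\end{equation}
and likewise for the transpose of $F$. Inserting this in Eq.~(\ref{chi}) gives
\begin{equation}
\chi(f,\delta z-\delta\epsilon)=\chi(\delta z-\delta\epsilon,f)=-\frac1{N_c}\sum_K[f\,\delta G]_K .
\label{ward}
\end{equation}
This is the continuity equation. It holds in both channels, at finite frequency transfer $\delta z$ and finite momentum transfer $q=\alpha-\alpha'$.

\section{Calculation of the Conductivity}
\label{sec:cond}

With signs and normalization fixed by the Kubo-Greenwood formula, the DC conductivity is
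\begin{equation}
\sigma=\frac1{2\pi}\left\{\chi^{ra}(v,v)-\re\chi^{rr}(v,v)\right\},
\label{sigma}
\end{equation}
evaluated at the reference frequency and $\alpha=\alpha'=0$. The vector $[vGG']_K$ is odd in $K$, so only the odd block of Eq.~(\ref{bs}) is needed. That block is invertible even at $\eta=0$, and $\sigma$ is continuous as $\eta\to0$ in the fixed band.

We first relate $\sigma$ to the density propagator $\Phi=\chi^{ra}(1,1)$. Take $\eta>0$ and $\delta z=2i\eta$. Write $\delta z=(\delta z-\delta\epsilon)+\delta\epsilon$ in both arguments of $\chi$ and use Eq.~(\ref{ward}):
\[
-4\eta^2\Phi=\chi^{ra}(\delta\epsilon,\delta\epsilon)-\frac1{N_c}\sum_K[(\delta z+\delta\epsilon)\,\delta G]_K .
\]
Now apply $\partial_\alpha\partial_{\alpha'}$ at zero twist, with a dot for $\partial_\alpha$. The first term gives $-2\chi^{ra}(v,v)$, and the second gives $2\re\sum_K[v\dot G]_K/N_c$. The r-r version of Eq.~(\ref{ward}) at $\delta z=0$ shows that $\sum_K[v\dot G]_K/N_c=\chi^{rr}(v,v)$. Therefore
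\begin{equation}
\pi\sigma=\eta^2\,\partial_\alpha\partial_{\alpha'}\Phi .
\label{msd}
\end{equation}

Next we show that \emph{vertex corrections can never make $\sigma$ zero or negative}. More precisely,
\begin{equation}
\sigma\ge\frac1{\pi N_c}\sum_K\theta_K\min_P\,\overline{(\im G_l)^2\,|v_k-P(\epsilon_k)|^2}>0 ,
\label{lower}
\end{equation}
where $P$ runs over complex polynomials of degree at most two.

For $\eta>0$, expand Eq.~(\ref{bs}) as a geometric series and use $[GG']=\Pi^c+\Pi^d$. Then $N_c\Phi$ is a sum of monomials in the entries of $\Pi^c$, $\Pi^d$ and $F^c$, all with positive coefficients. The sum converges absolutely and uniformly for small complex twists, so it may be differentiated term by term. Each entry is an inner product $k(\alpha,\alpha')=(\psi(\alpha'),\psi(\alpha))$ for some vector $\psi$, with $\psi(0)\ne0$. For $\Pi^c$ this vector is $g$, for $\Pi^d$ it is $G-g$, and for $F^c$ it is $(\G_{KK'}-\langle\G_{KK'}\rangle)/g_Kg_{K'}$. At zero twist,
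\[
\partial_\alpha\partial_{\alpha'}\ln k=\min_\beta\|\dot\psi-\beta\psi\|^2/\|\psi\|^2\ge0 .
\]
A monomial $M>0$ therefore obeys
\[
\partial_\alpha\partial_{\alpha'}M=M\Big(|\partial_\alpha\ln M|^2+\sum_{\rm factors}\partial_\alpha\partial_{\alpha'}\ln k\Big).
\]

All terms are nonnegative, and we keep only those from factors $\Pi^d$. The sum of all monomials, each weighted by its number of factors $\Pi^d_K$, is
\begin{align*}
w_K\frac{\partial(N_c\Phi)}{\partial\Pi^d_K}&=w_K\big(1+F[|G|^2]\big)_K\big(1+F^T[|G|^2]\big)_K\\
&=w_KS_K^2/\eta^2 ,
\end{align*}
where the last step is Eq.~(\ref{Fward}). With Eq.~(\ref{msd}) this gives
\[
\pi\sigma\ge\frac1{N_c}\sum_KS_K^2\min_\beta\big[|\dot G-\dot g-\beta(G-g)|^2\big]_K .
\]
On the lattice branch $\dot G=G_l^2(v_k+\dot\Sigma_K)$, so the expression inside the modulus is $G_l^2(v_k-P(\epsilon_k))$ with $P$ quadratic. Dropping the flat branch and using $S_K|G_l|^2=-\im G_l$ gives the first inequality of Eq.~(\ref{lower}). The minimum is not zero: an identity $v_k=P(\epsilon_k)$ on a cell would extend to all $k$ by analyticity, whereas $v_k$ is odd and $\epsilon_k$ is even. The case $\eta=0$ follows by continuity.

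Finally, \emph{the metal has a diffusion pole}. Take the reference point at $\eta=0$, and put $z=E+\omega/2$, $z'=E-\omega/2$ and $\alpha=-\alpha'=q/2$. Then
\begin{equation}
\Phi=\frac{2\pi\rho}{-i\omega+Dq^2+O(\omega^2,\omega q^2,q^4)},\qquad \sigma=\rho D .
\label{pole}
\end{equation}
To prove this, let $\alpha$ and $\alpha'$ be independent. The leading eigenvalue $1-\Lambda$ of $F^c\Pi^d$ is simple and hence analytic. The coefficient of $1/\Lambda$ in $\Phi$ is positive at the reference point, because the Perron eigenvectors are positive. So $Y=2\pi\rho/\Phi$ is analytic there.

The function $Y$ has three further properties. It is even under $(\alpha,\alpha')\to(-\alpha,-\alpha')$, by inversion. It equals $-i\omega+O(\omega^2)$ at zero twist, by Eq.~(\ref{ward}). It vanishes for $\omega=0$ and $\alpha=\alpha'$, because Eq.~(\ref{perron}) also holds for the twisted band. Its quadratic part is thus $(\alpha-\alpha')(D_1\alpha+D_2\alpha')$. This gives the form of Eq.~(\ref{pole}), with $D=(D_1-D_2)/2$ and $\partial_\alpha\partial_{\alpha'}Y=-2D$. Setting $\omega=2i\eta$ and letting $\eta\to0$ in Eq.~(\ref{msd}) yields $\sigma=\rho D$. The Einstein relation contains the average density of states, as it should, and not the typical one.

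\section{Results}
\label{sec:res}

We now use the self-consistency of the TMDCA~\cite{ekuma}. Let $A=-\im\G=\G\Gamma\G^\dagger$ and $\rt=\exp\langle\ln(A_{ii}/\pi)\rangle$. A converged solution has a typical Green function $g^t_K$ and a number $\zeta^t_K$ with $\im\zeta^t_K>0$ such that
\begin{gather}
g^t_K=\overline{(\zeta^t_K-\epsilon_k)^{-1}},\qquad \Delta_K=\zeta^t_K-\bar\epsilon_K-1/g^t_K,\nonumber\\
-\im g^t_K=\pi\rt\,\langle N_cA_{KK}/\Tr A\rangle .
\label{tmdca}
\end{gather}
The prescription for $\re g^t_K$ will not matter, except that it vanishes by symmetry for $N_c=1$ at $E=0$.

\subsection{A single site}

First we take $N_c=1$ at the band center, where everything is explicit. Here $a=W^{-1}\arctan(W/\Gamma)$ and $S=1/a-\gamma$. With $x=\epsilon_k/S$, define
\begin{equation}
\kappa=\overline{x^2/(1+x^2)},\qquad R=\frac12+\frac{\overline{x\arctan x}}{2\kappa}\ge1 .
\end{equation}
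Then $g_l=-i(1-\kappa)/S$. For small $\gamma$, Eq.~(\ref{mix}) is solved by $\epsilon^f=0$ and $\theta=\gamma a/\kappa$. The vertex corrections to $\sigma$ vanish by parity, so $\sigma=\theta\sigma_l$, where $\sigma_l=\overline{v_k^2(\im G_l)^2}/\pi$ is the value given by the prescription of Ref.~\onlinecite{zhang}. Integration by parts gives $\overline{v_k^2f'(\epsilon_k)}=\overline{\epsilon_kf(\epsilon_k)}/d$ for any smooth $f$, and hence
\begin{equation}
\sigma_l=\frac{R\kappa}{\pi d},\qquad \sigma=\frac{R\gamma a}{\pi d}.
\label{single}
\end{equation}

For small $\Gamma$, Eq.~(\ref{tmdca}) gives
\[
\pi\rt=\frac{e^2\Gamma}{W^2}\Big(1-\frac{\pi\Gamma}W+O(\Gamma^2)\Big)
\]
and $\gamma=2dt^2\pi\rt+O(\rt^3)$. Put $W_c=e\sqrt{2d}\,t$ and $\lambda=W_c^2/W^2$. For $d=3$ and $4t=1$ this is the known TMT value $W_c\approx1.66$~\cite{ekuma}. The self-consistency condition becomes
\begin{equation}
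\eta=\Gamma\left(1-\lambda+\lambda\pi\Gamma/W+O(\Gamma^2)\right).
\label{eos}
\end{equation}
As $\Gamma\to0$ we have $a\to\pi/2W$ and $S\to2W/\pi$. With $R$ evaluated at this $S$, we find
\begin{align}
\sigma&\simeq\frac R{\pi d}\Big(1-\frac W{W_c}\Big),&&\eta=0,\ W\to W_c^-,\label{linear}\\
\sigma&\simeq\frac R{2d}\sqrt{\frac\eta{\pi W_c}},&&W=W_c,\ \eta\to0 .
\end{align}
These two powers were obtained in Ref.~\onlinecite{tmt} from the two-site estimate. Here they follow, with amplitudes, from a conserving Bethe-Salpeter equation.

For $N_c=1$ the twist does not change $g$ or $F^c$. With $\Pi(q)=[GG']$, Eq.~(\ref{chi}) gives $1/\Phi=1/\Pi(q)-F^c/(1+F^c\Pi^c)$. Since Eq.~(\ref{ward}) requires $\Phi=a/\eta$ at $q=0$,
\begin{equation}
\frac1\Phi=\frac\eta a+\frac1{\Pi(q)}-\frac Sa .
\label{phi1}
\end{equation}
The prescription of Ref.~\onlinecite{zhang} keeps the same vertex but sets $\theta=1$ in $\Pi$, so that $\Pi(0)=(1-\kappa)/S^2$. At $\eta=q=0$ and $W\to W_c^-$ it gives $1/\Phi\to S^2\kappa/(1-\kappa)>0$. That prescription thus has no diffusion pole and does not conserve particle number. Its conductivity drops at $W_c$ from $R\kappa/\pi d>0$ to zero.

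In the insulator, Eq.~(\ref{eos}) gives $\gamma\simeq\lambda\eta/(1-\lambda)$. We insert $\Pi(0)-\Pi(q)=\frac\theta2\overline{|G_l(k+q)-G_l(k)|^2}$ in Eq.~(\ref{phi1}) and expand in $q$, which yields
\begin{gather}
\lim_{\eta\to0}\eta\Phi=\frac{\pi\rho}{1+\xi^2q^2+O(q^4)},\nonumber\\
\xi^2=\frac R{2d}\,\frac{W_c^2}{W^2-W_c^2}.
\label{xi}
\end{gather}
The electron stays within a length $\xi$ of its starting point, and $\xi$ diverges with exponent $1/2$. With $\theta=0$ it would never leave its site. The exponents $1$ and $1/2$ in Eqs.~(\ref{linear}) and (\ref{xi}) agree with those of the self-consistent theory of localization for $d>4$~\cite{vw}.

\subsection{Finite clusters near the mobility edge}

Next we fix any cluster and consider solutions of Eq.~(\ref{tmdca}) with $\rt\to0$, reached by varying $W$, $E$ or $\eta$. We call the edge \emph{regular} if, along this family,
\begin{itemize}
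\item $W$, $1/W$, $|z|$, $|\Delta_K|$, $|g_K|$, $|g^t_K|$ and $1/a_K$ stay bounded;
\item $|h_{ij}|$ stays away from zero on the bonds where $\bar v_{ij}\ne0$, both taken in the site basis.
\end{itemize}
The first condition says that the edge lies inside the band, where the averaged spectrum is not critical. The second says that the hybridization does not cancel the nearest-neighbor hopping. \emph{At a regular edge, for small $\rt$,}
\begin{equation}
c\,\rt\le\sigma\le C\,\rt\ln^{2N_c}(1/\rt) .
\label{main}
\end{equation}
Here and below, $c$ and $C$ are positive constants that depend only on the cluster, on $t$ and on these bounds. In particular $\ln\sigma/\ln\rt\to1$, so the conductivity has the same critical exponent as the order parameter. The proof has five steps.

(i) \emph{Reduction to the cluster.} Suppose that in both channels the three quantities
\begin{equation}
\Pi^d,\qquad [vGG']-\bar v\,\Pi^c,\qquad [v^2GG']-\bar v^2\Pi^c
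\label{errors}
\end{equation}
have modulus at most $\varepsilon$. Suppose also that the odd block of $F^c$ has norm at most $Q\ge1$, with $\varepsilon Q\le1/2$. Then the odd block of $F-F^c$ has norm at most $2\varepsilon Q^2$. Equation~(\ref{chi}) becomes $\chi(v,v)=\langle\Tr\bar v\G\bar v\G'\rangle/N_c+O(\varepsilon Q^2)$, so that
\begin{equation}
\sigma=\frac{\langle\Tr\bar vA\bar vA\rangle}{\pi N_c}+O(\varepsilon Q^2).
\label{reduce}
\end{equation}
The implied constant depends only on bounds for $|g_K|$ and $|v_k|$.

(ii) \emph{Small denominators.} Let $P(V_1,\dots,V_n)$ be a polynomial of degree at most one in each variable. Suppose its coefficients are bounded and the coefficient of $V_1\cdots V_n$ has modulus at least $c$. Then, for $0<s<1/2$,
\begin{equation}
\langle\ln|P|\rangle\ge-C,\quad \Big\langle\min\Big(1,\frac s{|P|}\Big)\Big\rangle\le Cs\ln^n\frac1s .
\label{poly}
\end{equation}
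Indeed, write $P=V_nP_1+P_0$, where $P_1$ is of the same type. The average of $\ln|P|$ over $V_n$ is at least $\ln|P_1|+\ln(W/e)$. The average of $\min(1,s/|P|)$ is at most $\min(1,Cs\ln(1/s)/|P_1|)$. Both bounds follow by induction on $n$.

We apply this to $\Det=\det(z-h-V)$, which is bounded and of the stated type. Every minor of $\G$ is a bounded polynomial divided by $\Det$. Since $|\Det|\ge\Gamma_{\min}^{N_c}$, Eq.~(\ref{poly}) gives
\begin{equation}
\langle1/|\Det|\rangle\le C\ln^{N_c}(1/\Gamma_{\min}).
\label{invdet}
\end{equation}

(iii) \emph{All escape rates are of order $\rt$.} Let $\Gamma_{\max}$ be attained at $K_*$. Then
\[
\Gamma_{\max}|\G_{iK_*}|^2\le A_{ii}\le C\Gamma_{\max}/|\Det|^2 .
\]
The polynomial $\Det\G_{iK_*}$ depends only on the $V_j$ with $j\ne i$, and its top coefficient has modulus $N_c^{-1/2}$. Equation~(\ref{poly}) therefore gives $c\Gamma_{\max}\le\rt\le C\Gamma_{\max}$.

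In the same way $A_{KK}/\Tr A\ge c|\Det\G_{KK_*}|^2$. In $\Det\G_{KK_*}$ the coefficient of $\prod_{j\ne1}V_j$ has modulus $1/N_c$. Distinct monomials are orthogonal under the disorder average, so $\langle A_{KK}/\Tr A\rangle\ge c$. By Eq.~(\ref{tmdca}), $-\im g^t_K\ge c\rt$.

To pass from $g^t_K$ to $\gamma_K$, let $m_K>0$ be the variance of $\epsilon_k$ in the cell. Any $\tilde G_k=1/(\zeta-\epsilon_k)$ with $\im\zeta>0$ obeys $|\tilde G_k-\tilde G_{k'}|=|\epsilon_k-\epsilon_{k'}||\tilde G_k\tilde G_{k'}|$. Averaging the square over $k$ and $k'$ gives
\begin{equation}
\operatorname{Var}\tilde G\ge\tfrac12m_K\,\overline{|\tilde G|^2}\,\min_k|\tilde G_k|^2 .
\label{var}
\end{equation}
For $\zeta=\zeta^t_K$, the first line of Eq.~(\ref{tmdca}) implies
\[
\frac{\gamma_K}{-\im g^t_K}=\frac{\operatorname{Var}\tilde G}{|g^t_K|^2\,\overline{|\tilde G|^2}}\ge\frac{m_K\min_k|\tilde G_k|^2}{2|g^t_K|^2}\ge c .
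\]
The last step holds for bounded $\zeta^t_K$ because $g^t_K$ is bounded, and for large $\zeta^t_K$ because $\tilde G_k/g^t_K\to1$. Thus $c\rt\le\gamma_K\le\Gamma_K\le C\rt$ for every $K$.

(iv) \emph{The lower bound.} By Eq.~(\ref{a}), $S_K$ lies between $c$ and $C$ once $\rt$ is small. Also $\zeta_K=h_K+1/g_K$ is bounded. So $|G_l|$ and $|\im G_l|$ are bounded above and below, and $w_l\ge c$ by Eq.~(\ref{var}). Equations~(\ref{w}) and (\ref{theta}) now give
\begin{equation}
c\rt\le\theta_K\le C\rt ,
\end{equation}
and Eq.~(\ref{lower}) gives the lower bound in Eq.~(\ref{main}). Moreover $G_f=g_K+O(\theta_K)$, and $v=\bar v_K$ on the flat branch. We may therefore take $\varepsilon=C\rt$ in step (i).

(v) \emph{The upper bound.} Let $u_K$ be real, bounded and odd. In the site basis $u_{ij}=\mathrm{i}J_{ij}$ with $J$ real and antisymmetric. For any symmetric matrix $X$, antisymmetrizing the indices gives
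\begin{equation}
\Tr uXuX=2\sum_{b,b'}J_bJ_{b'}\det X[b|b'] .
\label{minors}
\end{equation}
Here $b=(i<j)$ labels a pair of sites, and $X[b|b']$ is the corresponding $2\times2$ block. For $X=\G$, Eq.~(\ref{invdet}) gives
\begin{equation}
|\langle\Tr u\G u\G\rangle|\le C\ln^{N_c}(1/\rt).
\label{rr}
\end{equation}
For $X=A$ the matrix of minors is positive, so
\begin{equation}
0\le\Tr uAuA\le C\sum_{b:\,J_b\ne0}\det A[b|b] .
\label{AA}
\end{equation}
This two-site determinant is the quantity introduced by Girvin and Jonson~\cite{girvin}. We bound it with the integral that underlies Minami's estimate~\cite{minami}, keeping its dependence on the hopping.

Fix all potentials except $V_i$ and $V_j$. Then $\G[b|b]=(M-\operatorname{diag}(V_i,V_j))^{-1}$, where $M$ is symmetric and $\im M>0$. Write $\mu_n=\im M_{nn}$ and $M_{12}=x+iy$. We have $\det A[b|b]=\det\im M\,|\det\G[b|b]|^2$. Two successive Lorentzian integrals over the real line give
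\begin{align}
\iint dV_i\,dV_j\det A[b|b]&=\pi^2\sqrt{\frac{\mu_1\mu_2-y^2}{\mu_1\mu_2+x^2}}\nonumber\\
&\le\pi^2\min\Big(1,\frac{\sqrt{\det\im M}}{|M_{12}|}\Big).
\label{twosite}
\end{align}
In particular $\langle\Tr uAuA\rangle\le C$. Now use
\[
\Tr u\G u\G^\dagger=\re\Tr u\G u\G+2\Tr uAuA
\]
together with Eq.~(\ref{rr}). Since the vertices are symmetric, these quadratic forms control their odd blocks, and we may take $Q=C\ln^{N_c}(1/\rt)$ in step (i).

It remains to bound the first term of Eq.~(\ref{reduce}). From $A\le\Gamma_{\max}\G\G^\dagger$ and the Cauchy-Binet formula, $\det A[b|b]\le C\Gamma_{\max}^2/|\Det|^2$. Hence
\[
\frac{\sqrt{\det\im M}}{|M_{12}|}=\frac{\sqrt{\det A[b|b]}}{|\G_{ij}|}\le\frac{C\Gamma_{\max}}{|\Det\G_{ij}|}.
\]
The cofactor $\Det\G_{ij}$ is a polynomial in the other $N_c-2$ potentials, with top coefficient $\pm h_{ij}$. On the bonds carrying $\bar v$, Eq.~(\ref{poly}) applies to it. With Eqs.~(\ref{AA}) and (\ref{twosite}) we get $\langle\Tr\bar vA\bar vA\rangle\le C\rt\ln^{N_c}(1/\rt)$. Equation~(\ref{reduce}) then completes the proof of Eq.~(\ref{main}).

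\subsection{Large clusters}

Finally, we take cubic clusters with $N_c=L^d$ at fixed $\eta>0$, and a causal typical self energy, so that $\im\zeta^t_K\ge\eta$. Then
\begin{equation}
\sigma=\sigma_{KG}(z)+O(L^{-2}),
\label{large}
\end{equation}
where $\sigma_{KG}$ is the exact Kubo-Greenwood conductivity of the infinite lattice with broadening $\eta$. The constants may now depend on $z$ and $W$, but not on $L$.

As a function of $\zeta^t_K$, the hybridization in Eq.~(\ref{tmdca}) is the Cauchy transform of a positive measure of mass $m_K$. So $|\Delta_K|\le m_K/\eta=O(L^{-2})$. It follows that $c\le|g_K|\le1/\eta$ and $w_K=O(L^{-2})$. On both branches $|G|\le1/\eta$ and $v-\bar v_K=O(1/L)$, while $[v-\bar v_K]_K=0$. Therefore
\[
\big|[(v-\bar v)GG']\big|=\big|[(v-\bar v)(GG'-\Pi^c)]\big|\le C\sqrt w/L ,
\]
and all the quantities in Eq.~(\ref{errors}) are $O(L^{-2})$.

Equation~(\ref{optical}) bounds the row sums of the symmetric matrix $F^{c,ra}$, and hence the norms of both vertices, uniformly in $L$. Thus Eq.~(\ref{reduce}) holds with an error $O(L^{-2})$. Since $h_K-\epsilon_K$ and $\bar v_K-v_K$ are also $O(L^{-2})$, its first term equals the Kubo-Greenwood conductivity of the $L^d$ torus to the same accuracy. The latter converges exponentially fast to $\sigma_{KG}$, because resolvents decay exponentially at $\eta>0$~\cite{combes}.

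\section{Discussion and Conclusion}
\label{sec:disc}

To use this formalism, one converges the TMDCA and measures $g_K$ and $F^c$ as in Ref.~\onlinecite{zhang}. One then evaluates Eq.~(\ref{theta}), obtains $G_f$ from Eq.~(\ref{mix}), and replaces each cell average by the mixed average. No mobility edge has to be located. The result coincides with the DCA when the hybridization is that of the DCA, and it approaches the isolated cluster continuously as the hybridization disappears. Unlike the earlier prescription, it conserves particle number and gives a conductivity that can itself serve as an order parameter.

The weight $\theta_K$ suggests a two-fluid picture. It is distinct from the two-fluid behavior of the Mott-Anderson transition~\cite{aguiar}, where sites are sorted by their quasiparticle weight. Likewise, the length in Eq.~(\ref{xi}) comes from the density propagator, whereas that of Ref.~\onlinecite{mahmoudian} comes from a gradient expansion of the order parameter.

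The decomposition in Eq.~(\ref{mix}) needs only $S_K>0$ and $\gamma_K>0$. It is therefore also defined in interacting systems, where the absence of a sharp edge rules out a partition of the spectrum. We have not proved conservation or positivity with inelastic vertices.

Our results have other limits as well. They concern the approximation, and the single-site exponents are not those of the three-dimensional transition. Equation~(\ref{main}) assumes a regular edge, and its power of the logarithm is probably far from optimal. Equation~(\ref{large}) does not allow the limits $\eta\to0$ and $L\to\infty$ to be exchanged. The mixture is unique among mixtures of the two propagators of Ref.~\onlinecite{zhang}, but another conserving construction could give a different amplitude $R$. Because $\theta_K$ is held fixed, the response at real frequency is meant for low frequencies. A numerical comparison with kernel polynomial data remains to be done.

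\end{document}
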